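\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{\bf Ample stable bundles on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An ample vector bundle on a smooth complex projective surface satisfies
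$c_2<c_1^2$. We prove a converse on every surface: if the slope is
sufficiently ample and the discriminant is not too small, with bounds
independent of the rank, this inequality guarantees the existence of an ample
stable bundle. For fixed rank and sufficiently ample determinant it decides,
for every component of every moduli space, whether the general stable bundle is
ample.
\end{abstract}

\section*{Introduction}
Which Chern classes can an ample vector bundle on a projective surface have?
For line bundles the Nakai criterion gives the answer. In higher rank ampleness
is not a numerical property \cite{fulton}, and one can only ask for which
invariants \emph{some} bundle is ample, or for which moduli spaces the general
stable bundle is. Kleiman \cite{kleiman} found the necessary condition
$0<c_2<c_1^2$, a first instance of the inequalities of Fulton and Lazarsfeld
\cite{fl}. The classification problem is posed by Coskun and Huizenga
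\cite[Problem 5.11]{ch}, and its version for moduli spaces on minimal rational
surfaces by Huizenga and Kopper \cite[Question 1.1]{hk}.

Most of the existing work concerns rational surfaces. On the plane Gieseker
\cite{gieseker} constructed ample bundles without sections, and Le Potier
\cite{lepotier} studied the ampleness of stable bundles of rank two. Huizenga
and Kopper \cite{hk} determined the moduli spaces on minimal rational surfaces
whose general bundle is both ample and globally generated, and they settled the
question for high multiples of a given Chern character. These two results stop
about half way to Kleiman's bound. The first needs
$c_2<\frac12(c_1^2-K\cdot c_1)$, and in the second $c_2/c_1^2$ tends to
$\frac12$. On other surfaces there is Beauville's criterion \cite{beauville},
for globally generated bundles of rank two whose determinant generates the
N\'eron--Severi group.

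In this paper the surface is arbitrary, and we reach the bound exactly. To a
polarised surface $(X,H)$ we attach two constants $m$ and $\Delta_0$. Suppose
that $r\geq2$, that $c_1/r-mH$ is nef, and that the discriminant is at least
$\Delta_0$. Then an ample stable bundle of rank $r$ with the given Chern
classes exists \emph{if and only if} $c_2<c_1^2$. If stability is not required,
every $c_2$ from Bogomolov's bound $\frac{r-1}{2r}c_1^2$ up to $c_1^2-1$ occurs
(theorem \ref{theorem:main}). When $m$ is allowed to depend on the rank, the
condition on the discriminant disappears, and the general member of each
component of each moduli space is ample precisely when $c_2<c_1^2$ (theorem
\ref{theorem:moduli}). On a surface of Picard number one this leaves only
finitely many numerical types in each rank.

Some condition on the slope is unavoidable, since an ample bundle has degree at
least $r$ on every rational curve. We do not classify the bundles whose slope
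is close to the boundary of the nef cone, and we have not tried to make the
constants small.

Our bundles come from a linear series on a smooth curve $C\subset X$ by an
elementary transformation. The construction is due to Maruyama, see
\cite[sect.~5.2]{hl}; it is familiar from Lazarsfeld's work on $K3$ surfaces
\cite{lazarsfeld}, and Beauville applies his criterion to it. The new point is
to prove ampleness without global generation. The only obstruction is a curve
$\Gamma$ which is separated from $C$ by blowing up some member of the series.
We have no control over the degree or the singularities of $\Gamma$. But
$\Gamma$ forces a relation in the Jacobian of $C$ among the points which are
blown up, and the adjoint system of $C$ shows that such a relation costs at
least $r$ conditions. A series of dimension $r-1$ can therefore avoid them all.

We begin with an example on a quartic surface. The second section fixes the
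numerical invariants. The third contains the construction and the study of
the exceptional curves, which lead to an explicit existence result (theorem
\ref{theorem:series}). In the fourth section we make the bundles stable and
fill in the remaining values of $c_2$. Moduli spaces are treated last.

We work over $\CC$. A \emph{very general} point is one outside a countable
union of proper closed subsets.

\section{Quartics}
Let $X\subset\PP^3$ be a smooth quartic and $C$ a smooth intersection of $X$
with a quadric, so that $C$ has genus $9$ and $C^2=16$. A base point free
pencil of degree $c$ on $C$ determines a bundle $E$ of rank two with $c_1=C$
and $c_2=c$. For every divisor $Y$ of the pencil, $\cI_Y(C)$ is a quotient of
$E$ (we recall this in section \ref{section:series}). If $E$ is ample and $Y$
is reduced, the strict transform $\tC$ of $C$ must therefore be ample on the
blow up of $X$ in $Y$. Ampleness on a blow up in general points was studied by
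K\"uchle \cite{kuechle} and Xu \cite{xu}. Here we need it for all members of
the pencil at once, and some of them may be special.

Consider the extreme case $c=15$. The obvious pencils are cut out by quadrics
through a fixed point $P\in C$. Such a pencil has a member $Y$ containing $P$,
and if the pencil is general $Y$ is reduced. The divisor $Y+P$ is cut out by a
quadric tangent to $C$ at $P$. After subtracting a multiple of the equation of
$C$, this quadric meets $X$ in a curve $\Gamma$ which is singular at $P$. On
the blow up in $Y$ we find
\[
   \tG\cdot\tC\leq 16-14-2=0 ,
\]
so the bundle is not ample.

The curve $\Gamma$ comes with the relation $Y+P\sim C|_C$, in which $P$ is one
of the points of $Y$. No such relation holds if we take the pencil in a general
line bundle of degree $15$. Of course there are infinitely many other possible
relations, coming from curves of higher degree. We shall see that they can be
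avoided simultaneously, and that every smooth quartic carries ample bundles of
rank two with $c_1=C$ and $c_2=10$, \dots, $15$. The last of these has
$\chi(E)=-3$.

\section{Invariants}\label{section:invariants}
Let $X$ be a smooth projective surface with canonical class $K$. We use
additive notation for line bundles. For real divisor classes we write
$\alpha\geq\beta$ if $\alpha-\beta$ is nef; note that $\alpha\geq\beta\geq0$
implies $\alpha^2\geq\beta^2$.

A bundle $E$ has \emph{type} $(r,D,c)$ if it has rank $r$, determinant $D$ and
$c_2(E)=c$. The \emph{slope} and the \emph{discriminant} of the type are
\[
   \nu=\frac Dr,\qquad
   \Delta=\frac{\nu^2}2-\frac{\ch_2}r
         =\frac1r\left(c-\frac{r-1}{2r}D^2\right).
\]
Tensoring with a line bundle $L$ replaces $\nu$ by $\nu+L$ and does not change
$\Delta$. We have
\begin{equation}\label{eq:c}
   c=\frac{D^2}2+r\left(\Delta-\frac{\nu^2}2\right),
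   \qquad\text{hence}\qquad
   c<D^2\iff\Delta<\frac{r+1}2\,\nu^2 .
\end{equation}

Let $\PP(E)$ be the space of one-dimensional quotients of $E$, and $\xi$ its
tautological line bundle. The bundle $E$ is called ample, nef or big if $\xi$
is. As
\[
   \xi^{r+1}=D^2-c ,
\]
an ample bundle has $c<D^2$, and a nef bundle has $c\leq D^2$. A nef bundle
with $c=D^2$ is not big.

Stability means slope stability with respect to a fixed ample class $H$. A
stable bundle has $\Delta\geq0$ by Bogomolov's inequality
\cite[thm.~3.4.1]{hl}. Replacing $H$ by a multiple does not affect stability,
so we assume from now on that
\begin{quote}
$H$ is very ample, $H\geq K$, and the smooth curves in $|H|$ have genus
$\gamma\geq2$.
\end{quote}
Then $H^2\geq2$, and by adjunction
\begin{equation}\label{eq:gamma}
   2\gamma\leq 2H^2+2\leq3H^2 .
\end{equation}
If $P$ is a nef line bundle, $K+3H+P$ is $0$-regular with respect to $H$ by
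Kodaira vanishing. So it is globally generated and has no higher cohomology
\cite[thm.~1.8.5]{pag}. This applies in particular to every line bundle
$M\geq4H$.

\section{Bundles from linear series}\label{section:series}
\subsection{The construction}
Let $C\subset X$ be a smooth connected curve of genus $g$, defined by a section
$f$ of the line bundle $D$. Let $A$ be a line bundle of degree $c$ on $C$, and
$W\subset H^0(C,A)$ a subspace of dimension $r\geq2$ without base points. The
kernel in
\[
   0\longrightarrow E^\vee\longrightarrow W\otimes\cO_X
   \longrightarrow A\longrightarrow0
\]
is locally free. Its dual $E=E(A,W)$ sits in the sequence
\begin{equation}\label{eq:dual}
   0\longrightarrow W^\vee\otimes\cO_X\longrightarrow E
   \longrightarrow N\longrightarrow0,\qquad N=D|_C-A .
\end{equation}
As a sheaf on $X$, $N$ has $\ch_1=D$ and $\ch_2=\deg N-\frac12D^2$, where
$\deg N=D^2-c$. So $E$ has type $(r,D,c)$.

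We regard the elements of $W^\vee$ as sections of $\xi$. Their common zero set
is the curve $C'=\PP(N)\subset\PP(E)$. It is isomorphic to $C$, and
$\xi\cdot C'=D^2-c$.

\begin{lemma}\label{lemma:quotient}
Let $w\in W$ be nonzero, with divisor $Y\subset C$ and annihilator
$w^\perp\subset W^\vee$. Then $E/(w^\perp\otimes\cO_X)\cong\cI_Y(D)$, where
$\cI_Y$ is the ideal of $Y$ in $X$. The elements of $W^\vee\setminus w^\perp$
map to nonzero scalar multiples of $f$.
\end{lemma}
\begin{proof}
The section $w$ gives a morphism from
$0\to\cO_X(-D)\to\cO_X\to\cO_C\to0$ to the sequence defining $E^\vee$.
Dualising, we get a morphism from \eqref{eq:dual} to
\[
   0\longrightarrow\cO_X\stackrel f\longrightarrow\cO_X(D)
   \longrightarrow\cO_C(D)\longrightarrow0 .
\]
On the left it is evaluation at $w$, which is onto with kernel
$w^\perp\otimes\cO_X$. On the right it is multiplication by $w$, which is
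injective with cokernel $\cO_Y(D)$. Now apply the snake lemma.
\end{proof}

\subsection{Exceptional curves}
\begin{definition}
Let $Y=\sum n_yy$ be an effective divisor on $C$. An irreducible curve
$\Gamma\neq C$ on $X$ is \emph{exceptional for} $Y$ if
\[
   (\Gamma\cdot C)_y\leq n_y\mult_y\Gamma
   \qquad\text{for all } y\in\Gamma\cap C .
\]
We call $Y$ \emph{bad} if such a curve exists.
\end{definition}
For reduced $Y$ the condition says that blowing up $Y$ separates $\Gamma$
from $C$.

\begin{proposition}\label{proposition:criterion}
If $c<D^2$ and no divisor of the series $W$ is bad, then $E(A,W)$ is ample.
\end{proposition}
\begin{proof}
We first show that $\xi\cdot\Gamma'>0$ for every irreducible curve
$\Gamma'\subset\PP(E)$. This is clear for $C'$ and for curves in a fibre over
$X$. On any other curve some element of $W^\vee$ does not vanish identically,
so $\xi\cdot\Gamma'\geq0$. Suppose that equality holds.

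Let $\tG$ be the normalisation of $\Gamma'$, let $u\colon\tG\to X$ be the
induced map, and let $\Gamma$ be its image. Then $\xi$ is trivial on $\tG$. The
restriction $W^\vee\to H^0(\tG,\cO_{\tG})=\CC$ is not zero, so its kernel is
$w^\perp$ for some nonzero $w\in W$. Let $Y$ be the divisor of $w$. By lemma
\ref{lemma:quotient} the curve $\Gamma'$ lies in $\PP(\cI_Y(D))$, and we have a
surjection
\begin{equation}\label{eq:surjection}
   u^*\bigl(\cI_Y(D)\bigr)\longrightarrow\cO_{\tG}
\end{equation}
which sends $f$ to a section without zeros.

Outside $Y$ the sheaf $\cI_Y(D)$ is a line bundle. It follows that
$\Gamma'\to\Gamma$ is birational, so that $\tG$ is the normalisation of
$\Gamma$. It also follows that $\Gamma$ does not meet $C\setminus Y$, where
$f$ vanishes. In particular $\Gamma\neq C$.

The left hand side of \eqref{eq:surjection} has rank one, and modulo torsion it
is $(\cI_Y\cdot\cO_{\tG})\otimes u^*\cO_X(D)$. Thus a local equation of $C$
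generates the ideal $\cI_Y\cdot\cO_{\tG}$. Take $y\in\Gamma\cap C$ and local
coordinates $(f,t)$ at $y$, so that $\cI_Y=(f,t^{n_y})$ with $n_y\geq1$. At
each point $p\in\tG$ over $y$ we get $\ord_pf\leq n_y\ord_pt$, and therefore
\[
   \ord_pf\leq n_y\min(\ord_pf,\ord_pt) .
\]
Summing over $p$ gives $(\Gamma\cdot C)_y\leq n_y\mult_y\Gamma$. So $Y$ is bad,
contrary to the assumption.

Now let $V\subset\PP(E)$ be an irreducible subvariety of dimension $k\geq2$. It
is not contained in $C'$, so some section of $\xi$ cuts out an effective
divisor $Z$ on $V$. This divisor is not empty, because $\xi$ has positive
degree on the curves in $V$. By induction on $k$ we get
$\xi^k\cdot V=\xi^{k-1}\cdot Z>0$. Hence $\xi$ is ample by the
Nakai--Moishezon criterion.
\end{proof}

It remains to see how many divisors are bad. We impose two conditions.
\begin{itemize}
\item[(i)] $D\cdot\Gamma>(r-1)\mult_x\Gamma$ for every irreducible curve
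$\Gamma\subset X$ and every $x\in\Gamma$.
\item[(ii)] Any $r$ distinct points of $C$ impose independent conditions on the
adjoint system $|K+D|$.
\end{itemize}
The first ensures that an exceptional curve involves at least $r$ points of
$Y$, counted with multiplicity. The second restricts the way in which these
points can move.

\begin{proposition}\label{proposition:count}
Assume {\rm(i)} and {\rm(ii)}. Then the bad divisors of degree $c$ lie in a
countable union of closed subsets of dimension at most $c-r$ in the symmetric
product $C^{(c)}$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be exceptional for $Y$, and write
$\Gamma|_C=k_1y_1+\dots+k_jy_j$ with distinct points $y_i$ and $k_i>0$. Here
$j\geq1$ by (i). Let $n_i\geq1$ be the multiplicity of $y_i$ in $Y$, put
$n=\sum n_i$, and let $\mu$ be the largest multiplicity of $\Gamma$ at one of
the $y_i$. Then
\[
   (r-1)\mu<D\cdot\Gamma=\sum k_i\leq n\mu ,
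\]
so $n\geq r$. We also have $n\geq j$.

Let $Q$ be the quotient of $\Pic(C)$ by the image of $\Pic^0(X)$. Its identity
component is an abelian variety, and the image of $\Pic(X)$ in $Q$ is
countable. On the open set $U\subset C^j$ of tuples of distinct points consider
\[
   \varphi\colon U\longrightarrow Q,\qquad
   (x_1,\dots,x_j)\longmapsto\Bigl[\sum k_ix_i\Bigr].
\]
The tuple $(y_1,\dots,y_j)$ lies in one of the countably many fibres over the
image of $\Pic(X)$.

The cotangent space of $Q$ is the annihilator in $H^0(C,K_C)$ of the image of
$H^1(X,\cO_X)$. By Serre duality this is the kernel of the second map in the
exact sequence
\[
   H^0(X,K+D)\longrightarrow H^0(C,K_C)\longrightarrow H^1(X,K),
\]
so it consists of the forms cut out by the adjoint system. The codifferential
of $\varphi$ sends such a form $\omega$ to
$(k_1\omega(x_1),\dots,k_j\omega(x_j))$. By (ii) it has rank at least
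$\min(j,r)$ at every point of $U$. So all fibres of $\varphi$ have dimension at
most $\max(0,j-r)$.

Fix $j$, the $k_i$, the $n_i$ and the fibre; there are countably many choices.
We have $Y=\sum n_iy_i+Y'$ with $Y'\in C^{(c-n)}$. Such divisors form a
constructible set of dimension at most
\[
   \max(0,j-r)+c-n\leq c-r ,
\]
where we have used both $n\geq r$ and $n\geq j$.
\end{proof}

\begin{theorem}\label{theorem:series}
Assume {\rm(i)} and {\rm(ii)}, and let $c\geq g+r-1$. Choose a very general
$A\in\Pic^c(C)$, and let $W$ be spanned by a very general $r$-tuple of sections
of $A$. Then $W$ has dimension $r$ and no base points, and the bundle $E(A,W)$
is
\begin{itemize}
\item[\rm1)] ample if $c<D^2$,
\item[\rm2)] nef if $c\leq D^2$,
\item[\rm3)] not big if $c\geq D^2$.
\end{itemize}
\end{theorem}
\begin{proof}
As $c\geq g+1$, a general $A$ is nonspecial and has no base points, and
$\dim|A|=c-g\geq r-1$. Since $r\geq2$, a general subspace of dimension $r$ has
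no base points either.

Each of the closed sets of proposition \ref{proposition:count} meets a general
fibre $|A|$ of $C^{(c)}\to\Pic^c(C)$ in a set which is empty or has dimension
at most $c-r-g$. This means codimension at least $r$ in $|A|$, so a general
$\PP^{r-1}\subset|A|$ misses it. For very general $A$ and $W$ all these sets
are missed, and 1) follows from proposition \ref{proposition:criterion}.

The base locus of $\xi$ is contained in $C'$, and $\xi\cdot C'=D^2-c$. This
gives 2), and also 3) for $c=D^2$.

Finally let $c>D^2$. The sections in $W^\vee$ map $\PP(E)\setminus C'$ onto
$\PP^{r-1}$. By lemma \ref{lemma:quotient} the fibre corresponding to $w$ lies
in $\PP(\cI_Y(D))$. For general $w$ the divisor $Y$ is reduced, and this
surface is the blow up of $X$ in $Y$. On it $\xi$ is the class of the
irreducible curve $\tC$, with $\tC^2=D^2-c<0$. So through a general point of
$\PP(E)$ there passes a surface on which $\xi$ is not big. Hence $\xi$ is not
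big.
\end{proof}

\begin{remark}
Let $X\subset\PP^3$ be smooth of degree $d\geq3$, and let $D=\cO_X(n)$ with
$n\geq r$. Then (i) and (ii) hold, and we obtain ample bundles of rank $r$ for
all $c$ with
\[
   \tfrac12\,nd(n+d-4)+r\leq c<n^2d .
\]
The case $d=4$, $n=r=2$ gives the bundles announced in the first section.
\end{remark}

\section{Stable bundles}
\subsection{Large discriminant}
Stability will be tested on a single smooth curve $B\in|H|$. By choosing $C$
and $W$ suitably we can prescribe the restriction of $E$ to $B$. This is the
reason why our constants do not depend on the rank.

\begin{proposition}\label{proposition:stable}
Let $(r,D,c)$ be a type with $r\geq2$, $\nu\geq3H$ and $\Delta\geq\nu^2$. Then
there is a stable bundle of this type which is ample if $c<D^2$, nef if
$c\leq D^2$, and not big if $c\geq D^2$.
\end{proposition}
\begin{proof}
As $B$ has genus $\gamma\geq2$, it carries a stable bundle $G$ of rank $r$ and
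determinant $D|_B$ \cite{ns}. The slope of $G$ is $\nu\cdot H\geq2\gamma$ by
\eqref{eq:gamma}, so $G$ is globally generated. Hence $r$ general sections of
$G$ become dependent along a reduced divisor $T$ of the line bundle $D|_B$.
Dually we have
\begin{equation}\label{eq:G}
   0\longrightarrow G^\vee\longrightarrow\cO_B^{\,r}
   \stackrel\lambda\longrightarrow\cO_T\longrightarrow0 .
\end{equation}

Since $D-H\geq5H$, this line bundle is globally generated and has no $H^1$.
So the equation of $T$ lifts to a section $s$ of $D$. The linear system spanned
by $s$ and the sections vanishing on $B$ has base locus $T$. Its general member
$C$ satisfies $C|_B=T$, so it is smooth at the points of $T$. It is smooth
elsewhere by Bertini's theorem, and connected because $D$ is ample.

Condition (i) holds, as $D\geq3rH$ and $H\cdot\Gamma\geq\mult_x\Gamma$. For
(ii) write
\[
   K+D=(r-1)H+\bigl(K+3H+P\bigr),\qquad P=D-(r+2)H\geq0 .
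\]
The first summand separates any $r$ distinct points, and the second is globally
generated. Furthermore \eqref{eq:c} and the inequalities $\Delta\geq\nu^2$,
$\nu\geq3H$ and $H\geq K$ give
\[
   c\geq\frac{D^2+D\cdot\nu}2\geq\frac{D^2+D\cdot K}2+D\cdot H
    =g-1+\deg T .
\]
As $\deg T\geq r$, theorem \ref{theorem:series} applies.

The last inequality also shows that $A-T$ is nonspecial for general
$A\in\Pic^c(C)$. Then $H^0(C,A)\to H^0(T,A|_T)$ is onto. After trivialising
$A|_T$ we can therefore find sections $w_1$, \dots, $w_r$ of $A$ whose values
on $T$ give the map $\lambda$ of \eqref{eq:G}. Stability is an open condition.
So the $r$-tuples for which $\cO_B^{\,r}\to A|_T$ is onto with stable kernel
form a nonempty open subset of $H^0(C,A)^r$. We take $A$ very general and a
very general tuple in this subset. The bundle $E=E(A,W)$ then has the required
positivity properties.

The equation of $B$ is not a zero divisor on $A$, so the sequence defining
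$E^\vee$ remains exact on $B$. Thus $E^\vee|_B$ is the kernel of
$\cO_B^{\,r}\to A|_T$, and $E|_B$ is stable. A saturated subsheaf $S\subset E$
is locally free, and $S|_B\to E|_B$ is injective because $E/S$ has no torsion.
As $\deg S|_B=c_1(S)\cdot H$, the stability of $E|_B$ implies that of $E$.
\end{proof}

\subsection{Twisting}
For a given slope we have now covered the range
$\nu^2\leq\Delta<\frac{r+1}2\nu^2$. Smaller discriminants are reached by
constructing a bundle of smaller slope and tensoring it with an ample line
bundle.

Choose $\kappa\geq1$ such that for every real class $\alpha$ there is a line
bundle $L$ with
\[
   -\kappa H\leq\alpha-L\leq\kappa H .
\]
This is possible because the N\'eron--Severi lattice has a compact fundamental
domain and $H$ lies in the interior of the nef cone. Put
\[
   m_0=120\,\kappa,\qquad\Delta_0=180\,\kappa^2H^2 .
\]

\begin{proposition}\label{proposition:twist}
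Let $(r,D,c)$ be a type with $r\geq2$, $\nu\geq m_0H$, $\Delta\geq\Delta_0$ and
$c<D^2$. Then there is an ample stable bundle of this type.
\end{proposition}
\begin{proof}
By proposition \ref{proposition:stable} we may assume that $\Delta<\nu^2$. Put
$a=12\kappa$. Then $\nu-aH\geq\frac9{10}\nu\geq aH$, and
\[
   (aH)^2=\tfrac45\Delta_0\leq\tfrac45\Delta
   <\tfrac{81}{100}\nu^2\leq(\nu-aH)^2 .
\]
So the segment from $aH$ to $\nu-aH$ contains a class $\beta$ with
$\beta^2=\frac45\Delta$. It satisfies $aH\leq\beta\leq\nu-aH$.

Choose a line bundle $L$ with $-\kappa H\leq\nu-\beta-L\leq\kappa H$, and put
$\nu'=\nu-L$. Then $L\geq11\kappa H$ is ample, and $\nu'\geq11\kappa H\geq3H$.
From $\kappa H\leq\frac1{12}\beta$ we get
$\frac{11}{12}\beta\leq\nu'\leq\frac{13}{12}\beta$, and so
\[
   \nu'^2\leq\tfrac{169}{180}\Delta<\Delta
   <\tfrac{121}{120}\Delta\leq\tfrac32\nu'^2\leq\tfrac{r+1}2\nu'^2 .
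\]
Twisting the given type by $-L$ produces a type with slope $\nu'$ and
discriminant $\Delta$. By proposition \ref{proposition:stable} and
\eqref{eq:c} it is realised by an ample stable bundle $E'$. Then $E'\otimes L$
is ample and stable of type $(r,D,c)$.
\end{proof}

\subsection{Small discriminant}
Just above Bogomolov's bound there need not be any stable bundles. Ample ones
still exist.

\begin{proposition}\label{proposition:small}
There is a constant $m_1$, depending only on $X$ and $H$, such that every type
with $r\geq2$, $\nu\geq m_1H$ and $0\leq\Delta<\Delta_0$ is realised by an
ample bundle.
\end{proposition}
\begin{proof}
Fix $b\geq\kappa+1$ with $(b-\kappa)^2H^2\geq\Delta_0$. Approximating
$\nu+(r-1)bH$ by a line bundle $L$, we can write
\[
   L=\nu+(r-1)\eta,\qquad(b-\kappa)H\leq\eta\leq(b+\kappa)H .
\]
In particular $L$ is ample. Consider the type
$(r-1,\,D-L,\,c-L\cdot(D-L))$. Its slope is $\nu'=\nu-\eta$, and by additivity
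of $\ch_2$ its discriminant is
\[
   \Delta'=\frac r{r-1}\,\Delta+\frac r2\,\eta^2 .
\]

Let $r\geq3$. Then $\Delta_0\leq\Delta'<\frac r2(\Delta_0+\eta^2)$. For $m_1$
large, independently of $r$, we have $\nu'\geq m_0H$ and
$\nu'^2\geq\Delta_0+\eta^2$. By \eqref{eq:c} and proposition
\ref{proposition:twist} the new type is realised by an ample bundle $E'$, and
we take $L\oplus E'$.

Let $r=2$ and put $M=D-L$. Now $\Delta'=c-L\cdot M$ is a positive integer,
bounded by an integer $\ell$ which depends only on $X$ and $H$. Choose a set
$Z$ of $\Delta'$ distinct points. The line bundle $K+M-L$ has class $K-2\eta$,
of negative degree on $H$, so it has no sections. The Cayley--Bacharach
condition is therefore empty, and there is a locally free extension
\cite[thm.~5.1.1]{hl}
\[
   0\longrightarrow\cO_X(L)\longrightarrow E
   \longrightarrow\cI_Z(M)\longrightarrow0 .
\]
It has type $(2,D,c)$. The sheaf $\cI_Z(\ell H)$ is globally generated. For
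$m_1$ large we have $L-H\geq4H$ and $M-(\ell+1)H\geq4H$. Then $L-H$ and
$\cI_Z(M-H)$ are globally generated, and $H^1(X,L-H)=0$. So $E(-H)$ is globally
generated, and $E$ is ample.
\end{proof}

\subsection{Summary}
With $m=\max(m_0,m_1)$, propositions \ref{proposition:twist} and
\ref{proposition:small} give our main result. The necessity of $c<D^2$ was
noted in section \ref{section:invariants}.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth complex projective surface and $H$ an ample line bundle.
There are constants $m$ and $\Delta_0$, depending only on $X$ and $H$, with the
following property. Let $r\geq2$, let $D$ be a line bundle such that $D-rmH$ is
nef, and let $c$ be an integer.
\begin{itemize}
\item[\rm1)] Suppose that $c\geq\frac{r-1}{2r}D^2+r\Delta_0$. An ample
$H$-stable bundle of rank $r$ with determinant $D$ and $c_2=c$ exists if and
only if $c<D^2$.
\item[\rm2)] Suppose that $c\geq\frac{r-1}{2r}D^2$. An ample bundle of rank $r$
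with determinant $D$ and $c_2=c$ exists if and only if $c<D^2$.
\end{itemize}
\end{theorem}

\begin{corollary}
Every polarised smooth surface carries ample stable bundles with $c_1^2-c_2=1$,
in every rank $r\geq2$.
\end{corollary}

\section{Moduli spaces}
Let $M(r,D,c)$ be the moduli space of stable vector bundles of type $(r,D,c)$.
We use the theorem of Gieseker--Li and O'Grady \cite{gl,ogrady}, see also
\cite[thm.~9.4.3]{hl}: given $X$, $H$, $r\geq2$ and $D$, there is a constant
$\Delta_1$ such that $M(r,D,c)$ is irreducible whenever $\Delta\geq\Delta_1$.
Tensoring with line bundles identifies these moduli spaces for determinants
which agree modulo $r\Pic(X)$, and $\Pic(X)/r\Pic(X)$ is finite. So one
constant serves for all $D$.

\begin{theorem}\label{theorem:moduli}
Let $(X,H)$ be a polarised smooth complex projective surface and $r\geq2$.
There is a constant $m(r)$ such that, whenever $D-rm(r)H$ is nef, the following
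holds for every $c$ and every irreducible component of $M(r,D,c)$.
\begin{itemize}
\item[\rm1)] If $c<D^2$, the general member is ample.
\item[\rm2)] If $c=D^2$, no member is ample, and the very general member is nef
but not big.
\item[\rm3)] If $c>D^2$, no member is nef, and the very general member is not
big.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\Delta_1\geq\Delta_0$. Take $m(r)\geq m_0$ with
$m(r)^2H^2\geq\Delta_1$, so that $\nu^2\geq\Delta_1$.

First let $\Delta<\Delta_1$. Then $c<D^2$ by \eqref{eq:c}. Choose
representatives $D_1$, \dots, $D_k$ of $\Pic(X)/r\Pic(X)$. The stable bundles
of rank $r$ with one of these determinants and with $0\leq\Delta<\Delta_1$ form
a bounded family \cite[thm.~3.3.7]{hl}. So there is an integer $a$ such that
$E_0(aH)$ is globally generated for each member $E_0$ of this family. Any $E$
in $M(r,D,c)$ has the form $E_0\otimes L$, where $L$ has class $\nu-D_i/r$ for
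some $i$. After enlarging $m(r)$, the line bundle $L-aH$ is ample. Then $E$ is
a quotient of a sum of ample line bundles, so all members of $M(r,D,c)$ are
ample.

Now let $\Delta\geq\Delta_1$, so that $M(r,D,c)$ is irreducible. It is the
quotient of an irreducible locally closed subset of a Quot scheme, over which
there is a universal bundle. In such a family ampleness is an open condition,
and if one member is nef then so is the very general one
\cite[thm.~1.2.17, prop.~1.4.14]{pag}. By semicontinuity the very general
member minimises all the numbers $h^0(X,S^kE)$ at once. So if one member is not
big, neither is the very general one. It is therefore enough to exhibit one
bundle in each case. For $c<D^2$ it is provided by proposition
\ref{proposition:twist}. For $c\geq D^2$ we have $\Delta\geq\nu^2$ by
\eqref{eq:c}, and it is provided by proposition \ref{proposition:stable}. The
assertions about all members follow from $\xi^{r+1}=D^2-c$.
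\end{proof}

\begin{corollary}
Let $X$ have Picard number one, and fix $r\geq2$. With finitely many exceptions
for the numerical classes $(c_1,c_2)$, the general member of each component of
the moduli space of stable bundles of rank $r$ is ample if and only if $c_1$ is
ample and $c_2<c_1^2$.
\end{corollary}
\begin{proof}
The conditions are necessary. Only finitely many ample numerical classes $c_1$
escape theorem \ref{theorem:moduli}. For each of them Bogomolov's inequality
leaves finitely many values $c_2<c_1^2$.
\end{proof}

\end{document}
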